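\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\E{{\mathcal E}}
\def\L{{\mathcal L}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\G{{\Gamma}}
\def\D{{\Delta}}
\def\Mbar{\overline{\M}}
\def\Bbar{\overline{\B}}
\def\Ubar{\overline{U}}
\def\hb{{\bar h}}
\def\ep{{\epsilon}}
\def\del{{\partial}}
\def\one{{\mathbf 1}}
\def\lmin{\ell_{\min}}
\def\metric{{|\,\cdot\,|}}
\def\capped{{\mathrm{cap}}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Area{\operatorname{Area}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{bigtheorem}{Theorem}
\newtheorem{bigcor}[bigtheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
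\numberwithin{equation}{section}

\begin{document}

\title{On the Boundary Behaviour of the Hain--Reed Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{moduli space of curves, Ceresa cycle, Arakelov theory, Faltings'
delta function, Kawazumi--Zhang invariant, stable curves}

\maketitle

\section{Introduction}

This paper is about the behaviour at infinity of the function $\beta_g$ that
Hain and Reed \cite{hr} attached to the Ceresa cycle $C-C^-$. For $g\ge3$ this
cycle gives rise to a metrized line bundle $\B$ over $\M_g$. It is isomorphic to
the $(8g+4)$th power of the determinant $\L$ of the Hodge bundle, and $\beta_g$
is the logarithm of the quotient of the two metrics. Hain and Reed computed
$\beta_g$, up to a bounded error, on a disk transverse to the boundary of
$\Mbar_g$ at a curve with one node. We compute it near an arbitrary stable
curve, with an error that vanishes like a power of the local coordinates,
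whatever their relative sizes.

A priori $\beta_g$ is only defined up to a constant. De Jong \cite{dj:second}
showed that one may take
\begin{equation}\label{beta}
\beta_g=\tfrac13\big((2g-2)\varphi+(2g+1)\delta\big),
\end{equation}
where $\varphi$ is the invariant of Kawazumi \cite{kawazumi} and Zhang
\cite{zhang} and $\delta$ is that of Faltings \cite{faltings}. We use this
normalization for all $g\ge2$, and put $\varphi(\P^1)=\delta(\P^1)=0$.

Let $X_0$ be a stable curve of genus $g$. Its dual graph $\G$ has vertex set
$V$, edge set $E$, half-edge set $H$ and first Betti number $b$. A vertex $v$
corresponds to a component $X_v$, of genus $g_v$, of the normalization. An edge
$e=\{h,\hb\}$ corresponds to a pair of points $p_h,p_\hb$ on it. Choose
coordinates $z_h$ centered at the $p_h$, and let $X_t$ be the surface obtained
by the plumbing $z_hz_\hb=t_e$. Put $\ell_e=-\log|t_e|$ and
$\lmin=\min_e\ell_e$.

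Let $G_v$ be the Arakelov Green's function of $X_v$, with the sign for which it
is $+\infty$ on the diagonal, and let $\metric_v$ be the Arakelov metric on the
canonical bundle. (If $g_v=0$, form these with a Fubini--Study measure.) Define
a symmetric matrix $R$, indexed by $H$, by
$$
R_{hh}=\ell_e/2+\log|dz_h|_v(p_h),\qquad R_{hh'}=G_v(p_h,p_{h'})
$$
when $h\ne h'$ are attached to $v$ and $h\in e$. The other entries are zero. We
regard a cycle in $\G$ as a vector $\gamma\in\R^H$ with
$\gamma_\hb=-\gamma_h$, so that $R$ is an inner product on $H_1(\G,\R)$ when $t$
is small. Let $D$ be its Gram determinant on $H_1(\G,\Z)$, let
$\gamma^1,\dots,\gamma^b$ be an orthonormal basis, and set
$$
u_i=\sum_{h\text{ at }v}\gamma^i_h\,G_v(\cdot,p_h)\quad\text{on }X_v.
$$
Write $[\alpha,\alpha']=\alpha\wedge\alpha'/2\pi$. Let $\{c_m\}$ be the union
of bases of the real harmonic $1$-forms on the $X_v$ that are orthonormal for
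$\int[\alpha,\ast\alpha']$. Integrating over $\coprod X_v$, define
\begin{gather*}
\rho_1=\sum_{i,\ m<n}\Big(\int u_i[c_m,c_n]\Big)^2,\qquad
\rho_2=\sum_{i<j,\ m}\Big(\int u_i[du_j,c_m]\Big)^2,\\
\rho_3=\sum_{i<j<k}\Big(\int u_i[du_j,du_k]\Big)^2,\qquad
\rho=\rho_1+2\rho_2+2\rho_3.
\end{gather*}
These are integrals of regulator type; on rational components, those in
$\rho_3$ are combinations of values of the Bloch--Wigner dilogarithm. The last
ingredient is a rational function $\Lambda(R)$, homogeneous of degree one in the
entries of $R$. It depends only on $\G$ and the $g_v$, and is written down in
Section~\ref{network}.

\begin{bigtheorem}\label{asym}
For every stable curve $X_0$ of genus $g\ge2$ there is an integer $N$ such that,
for all small $t$ with non-zero entries,
$$
\beta_g(X_t)=\Lambda(R)-(4g+2)\log D+C(X_0)-4(g-1)\rho
+O\Big(\sum_e|t_e|\,\ell_e^N\Big),
$$
where
$$
C(X_0)=\frac13\sum_v\big((2g-2)\varphi(X_v)+(2g+1)\delta(X_v)\big)
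-\frac{4g+2}{3}\,b\log2\pi.
$$
The estimate is locally uniform when the data $(X_v,p_h,z_h)$ vary
holomorphically. It therefore applies to all smooth curves in a neighbourhood of
$[X_0]$ in $\Mbar_g$.
\end{bigtheorem}

The exponent of $|t_e|$ is optimal (Remark~\ref{sharp}). We have not determined
whether the factor $\ell_e^N$ can be removed.

The closest earlier results are the following.
\begin{enumerate}
\item When $X_0$ has one node, Wentworth \cite{wentworth} found the constant
term of $\delta$, and de Jong \cite{dj:kz} those of $\varphi$ and $\beta_g$.
For one non-separating node, D'Hoker, Green and Pioline \cite{dgp} computed
$\varphi$ up to exponentially small terms. Pioline \cite{pioline} had treated
genus two by means of a theta lift.
\item For any one-parameter stable degeneration, the leading terms of $\delta$
and $\varphi$ are due to de Jong \cite{dj:delta} and Wilms \cite{wilms}. De Jong
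and Shokrieh \cite[Thm.~C]{djs} proved that the leading term of $\beta_g$ is
$8g+4$ times Zhang's graph invariant $\lambda(\G)$, and that the remainder has a
limit once the Hodge norm is accounted for.
\item With several parameters, Faltings \cite{faltings:deg} and Amini and
Nicolussi \cite{an} studied the degeneration of the Green's function, and the
former also that of $\delta$. For families of abelian varieties, Burgos Gil,
Holmes and de Jong \cite{bhdj} described biextension metrics up to a bounded
error.
\end{enumerate}
To our knowledge, even the constant term of $\beta_g$ had not been identified
for a general dual graph. It can be read off from Theorem~\ref{asym}. Write
$R=R'+R''$, where $R'$ is diagonal with entries $\ell_e/2$, so that $R''$ is
independent of $t$. Give the edges of $\G$ the lengths $\ell_e$, and let
$\Psi=\sum_{\mathcal T}\prod_{e\notin\mathcal T}\ell_e$, the sum being over
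spanning trees.

\begin{bigcor}\label{constant}
With the same uniformity,
$$
\beta_g(X_t)=(8g+4)\lambda(\G)-(4g+2)\log\Psi+C(X_0)+d\Lambda_{R'}(R'')
+O(1/\lmin).
$$
The term $d\Lambda_{R'}(R'')$ is a bounded rational function of degree zero in
the $\ell_e$.
\end{bigcor}

Hain and Reed extended $\B$ to a line bundle $\Bbar$ on $\Mbar_g$. They showed
that its metric is smooth off the divisor $\D_0$, and asked whether it is
continuous everywhere. It is not \cite{hain,bp}. Brosnan and Pearlstein
\cite{bp} proved that it is continuous off the singular locus of $\D_0$, and
bounded exactly where the height jump vanishes. That locus was determined in
\cite{djs}. We obtain the exact regularity.

\begin{bigtheorem}\label{metric}
Suppose that $g\ge3$ and that $X_0$ is a stable curve of genus $g$.
\begin{enumerate}
\item The metric of $\Bbar$ is continuous near $[X_0]$ if and only if either
$\G$ becomes a tree when its loops are removed, or $X_0$ is the union of two
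smooth rational curves meeting in $g+1$ points.
\item It is H\"older continuous near $[X_0]$ if and only if $X_0$ is of compact
type.
\end{enumerate}
\end{bigtheorem}

We deduce Theorem~\ref{asym} from separate formulas for $\varphi$ and $\delta$.
They involve three rational functions $\Lambda_0,\Lambda_1,\Lambda_2$ of $R$ and
one more integral $\Theta$, all defined in Section~\ref{network}.

\begin{bigtheorem}\label{main}
With the same error term and uniformity as in Theorem~\ref{asym},
\begin{align}
\varphi(X_t)&=\sum_v\varphi(X_v)+2\Lambda_0-\frac2g\Lambda_1
-\frac{4g+2}{g}\Theta-6\rho+O(\cdots),\label{phi}\\
\delta(X_t)&=\sum_v\delta(X_v)+\Lambda_2-\frac4g\Lambda_1
+\frac{4g-4}{g}\Theta-6\log D-2b\log2\pi+O(\cdots).\label{delta}
\end{align}
\end{bigtheorem}

The integral $\Theta$ cancels in the combination \eqref{beta}, which leaves
Theorem~\ref{asym} with
$$
\Lambda=\frac{4(g-1)}3\Lambda_0-4\Lambda_1+\frac{2g+1}3\Lambda_2.
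$$

In Sections~\ref{potentials}--\ref{sec_delta} we prove Theorem~\ref{main} with a
weaker error term, assuming that the $\ell_e$ are comparable. Expressing
everything through the harmonic functions $u_i$ is the method used in \cite{dgp}
for one node. Poisson equations on a graph with Riemann surfaces at its vertices
are studied in \cite{an}, and determinants on manifolds with long necks are
treated by the gluing formula in \cite{pw}. In Section~\ref{uniform} we remove
the assumption on the $\ell_e$ by an algebraic argument that uses the matroid of
$\G$.

\section{Preliminaries}

Let $X$ be a compact Riemann surface of genus $g\ge1$. For real $1$-forms, put
$\langle\alpha,\alpha'\rangle=\int[\alpha,\ast\alpha']$ and
$\alpha\cdot\alpha'=\int[\alpha,\alpha']$. The norm of the first pairing is
written $\|\cdot\|$. Put $\D f=\del\bar\del f/\pi i=-d{\ast}df/2\pi$. The {\it
energy} of a $2$-form $\sigma$ of total mass zero is $\E(\sigma)=\|df\|^2$,
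where $\D f=\sigma$.

Let $\alpha,\alpha'$ run over an orthonormal basis of the real harmonic
$1$-forms. The canonical measure is $\mu=\frac1{2g}\sum[\alpha,\ast\alpha]$. In
real terms, the definition of $\varphi$ \cite[Prop.~2.5.3]{zhang} reads
$\varphi(X)=\sum\E([\alpha,\alpha']-(\alpha\cdot\alpha')\mu)$. It is positive
when $g\ge2$ \cite{kawazumi,zhang}. Since
$\sum(\alpha\cdot\alpha')[\alpha,\alpha']=2g\mu$, every smooth probability
measure $\mu'$ satisfies
\begin{equation}\label{phi_mu}
\varphi(X)=\sum_{\alpha,\alpha'}
\E\big([\alpha,\alpha']-(\alpha\cdot\alpha')\mu'\big)-2g\,\E(\mu-\mu').
\end{equation}

The Green's function $G'$ of $\mu'$ is defined by
$\D G'(\cdot,y)=\delta_y-\mu'$ and $\int G'(\cdot,y)\mu'=0$. It defines a metric
on the canonical bundle by
$$
\log|dz|'(x)=\lim_{y\to x}\big(G'(x,y)+\log|z(x)-z(y)|\big).
$$
For $\mu'=\mu$ this is the Arakelov metric, whose curvature is $(2g-2)\mu$. If
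$\D\psi=\mu-\mu'$ and $\int\psi\mu'=0$, then the Green's function of $\mu$ is
$G'(x,y)-\psi(x)-\psi(y)+\E(\mu-\mu')$. Multiplying a metric by $e^{-f}$
subtracts $\D f$ from its curvature, so $\metric'$ has curvature $2g\mu-2\mu'$.

For any metric $\metric$ on the canonical bundle, set
$$
\delta(X,\metric)=\mathsf c_g-6\log\big({\det}'\D/\Area\big),
$$
where the zeta regularized determinant and the area are those of the associated
Riemannian metric. The constant $\mathsf c_g$ is chosen so that the Arakelov
metric gives $\delta(X)$. This is possible, and $\mathsf c_g$ is an affine
function of $g$ \cite{wentworth:bose}. We use the same affine function in genus
zero. Polyakov's formula \cite{ops} says that if $\metric$ has curvature
$\theta$, then
\begin{equation}\label{polyakov}
\delta(X,e^{-f}\metric)=\delta(X,\metric)+\|df\|^2-2\int f\theta.
\end{equation}
Taking $f=2\psi-\E(\mu-\mu')$ gives
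\begin{equation}\label{delta_mu}
\delta(X)=\delta(X,\metric')-4g\,\E(\mu-\mu').
\end{equation}

Return to the nodal curve $X_0$. Until the end of Section~\ref{sec_delta} it
need only be connected and of genus $g\ge1$. Let $\mu_v$ be the measure that
defines $G_v$. The curvature of $\metric_v$ is $\theta_v=(2g_v-2)\mu_v$. For a
rational component, $\delta(X_v)$ will provisionally mean the universal constant
$\delta(X_v,\metric_v)$. We shall see that it is zero.

After rescaling, the $z_h$ map disjoint neighbourhoods of the $p_h$ onto the
disk of radius $3$. Set $x_h=-\log|z_h|$. Fix a metric $\metric_0$ on the
canonical bundle of $\coprod X_v-\{p_h\}$ with $|dz_h/z_h|_0=1$ where
$|z_h|\le2$. It descends to $X_t$ and makes each neck a flat cylinder. Denote
its curvature by $\theta_0$. Cutting $X_t$ along the circles $x_h=\ell_e/2$
gives a surface $M=\coprod M_v$, with $M_v\subset X_v$.

\section{Some Network Theory}\label{network}

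For $\kappa\in\R^H$, let $\del\kappa\in\R^V$ be the function
$v\mapsto\sum_{h\text{ at }v}\kappa_h$. Call $\kappa$ a {\it flow} if
$\kappa_h+\kappa_\hb=0$ for all $h$. The cycles are the flows with
$\del\kappa=0$. Given $y\in\R^H$, and $\ep\in\R^E$ and $a\in\R^V$ with
$\sum\ep_e=\sum a_v$, define
$$
\N(\ep,a,y)=\min\big\{R(\kappa,\kappa)-y\cdot\kappa\ :\
\kappa_h+\kappa_\hb=\ep_e,\ \del\kappa=a\big\}.
$$

Fix a vertex $o$. Let $\kappa^v$ be the flow of least $R$-norm with
$\del\kappa^v=\one_v-\one_o$. It is $R$-orthogonal to the cycles. Put
$r_v=R(\kappa^v,\kappa^v)$, and define $J\in\R^H$ by $J_h=\kappa^v_h$ for $h$ at
$v$. Let $K_v=2g_v-2+\operatorname{val}(v)$, and let $\one\in\R^H$ have all
entries $1$.

Put $w^i=R\gamma^i$. For each $h$ we regard $\gamma_h=(\gamma^i_h)$ and
$w_h=(w^i_h)$ as vectors in $\R^b$. Set
$$
\ep^{ij}_e=\tfrac12\sum_{h\in e}(w^i_h\gamma^j_h+w^j_h\gamma^i_h),\qquad
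A^{ij}_h=\tfrac12(w^i_h\gamma^j_h-w^j_h\gamma^i_h),\qquad
y^{ij}_h=w^i_hw^j_h.
$$
Then $\sum_e\ep^{ij}_e=\delta_{ij}$, and $\del A^{ij}=0$ by the symmetry of $R$.
Define
\begin{align*}
\Lambda_0&=\sum_h|w_h|^2\,w_h\cdot\gamma_h+\sum_vg_vr_v
+\sum_{i,j}\Big(\N(\ep^{ij},\delta_{ij}\one_o,y^{ij})-R(A^{ij},A^{ij})\Big),\\
\Lambda_1&=\N\Big(\sum_i\ep^{ii},\ g\one_o-\sum_vg_v\one_v,\ \sum_iy^{ii}\Big),\\
\Lambda_2&=4R(J,J-\one)+\sum_h(4J_h-2)|w_h|^2+2\sum_vK_vr_v+2\tr R.
\end{align*}
All sums over the orthonormal basis are contractions with the inverse of a Gram
matrix of $R$. So these are rational functions of $R$, homogeneous of degree
one.

\begin{lemma}\label{matching}
For $h$ at $v$, the number $|w_h|^2+2(RJ)_h-r_v-R_{hh}$ is unchanged when $h$
is replaced by $\hb$, and the number $2w_h\cdot\gamma_h+2J_h-1$ changes sign.
\end{lemma}

\begin{proof}
Suppose that $\hb$ is at $v'$. The vectors $\one_h-\kappa^v$ and
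$\one_\hb-\kappa^{v'}$ differ by a cycle, and their projections to the space of
cycles have coordinates $w_h$ and $w_\hb$. So their components orthogonal to the
cycles agree. The squared length of this component is
$R_{hh}-2(RJ)_h+r_v-|w_h|^2$, which proves the first claim. The $h$th entry of
the difference is $1-J_h-J_\hb$, and it is also $(w_h-w_\hb)\cdot\gamma_h$. This
proves the second.
\end{proof}

Let $U=\sum_iu_i^2$ and $\Ubar_v=\int_{X_v}U\mu_v$. Near $p_h$, the function
$U$ differs from the polynomial $U_h(x_h)=|w_h+(x_h-\ell_e/2)\gamma_h|^2$ by a
term that decays exponentially in $x_h$. Define
$$
\Theta=\frac14\lim_{T\to\infty}\Big(\int_{\text{all }x_h\le T}[dU,\ast dU]
-\sum_h\int_{\ell_e/2}^TU_h'(x)^2\,dx\Big)-\sum_vg_v\Ubar_v.
$$
Both $\Theta$ and $\rho$ are rational functions of the $\ell_e$. When all
$\ell_e$ are multiplied by a large factor, $\rho$ tends to zero, while $\Theta$
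grows at most linearly. The linear term of $\Theta$ is
$\frac14\sum_h\int_0^{\ell_e/2}U_h'^2$, computed with $R'$ in place of $R$, and
so depends only on the metric graph.

\begin{example}\label{one_node}
Suppose that $\G$ has one edge. If it joins $o$ to another vertex of genus $q$,
then $\Theta=0$, $\Lambda_0=q\tr R$, $\Lambda_1=q^2\tr R$ and
$\Lambda_2=4q\tr R$. So $\Lambda=4q(g-q)\tr R$.

If it is a loop, put $L=\tr R-2R_{h\hb}$, $S=(\tr R+2R_{h\hb})/4$ and
$P=(R_{hh}-R_{\hb\hb})^2/4L$. Then $\Lambda_0=S+2P$, $\Lambda_1=R_{h\hb}-P$ and
$\Lambda_2=4S-4P$, so that
$$
\Lambda=g\tr R+(2g-4)R_{h\hb}.
$$
Stokes' theorem gives $\Theta=L/12+O(1/\ell)$. With these values
Theorem~\ref{main} specializes to the formulas of \cite{wentworth} and
\cite{dj:kz}.
\end{example}

\section{Potentials on a Plumbed Surface}\label{potentials}

In this section and the next two, $X_0$ is fixed, and $t\to0$ in such a way that
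the ratios $\ell_e/\ell_{e'}$ stay bounded. A quantity is {\it negligible} if it
is $O(e^{-c\lmin})$ for some $c>0$, and $\approx$ denotes equality up to a
negligible term. Functions and forms are measured, with their derivatives, in
the metric $\metric_0$. All those that occur are bounded by powers of $\lmin$.
Integrals and norms are taken over $M$ unless we say otherwise.

For the functions $f$ on $M$ that we consider, $f$ and $\del f/\del x_h$ are
constant on the boundary circle of $h$ up to negligible terms. Denote the
constants by $f(h)$ and $f'(h)$. Green's formula reads
\begin{equation}\label{green}
\langle df,dk\rangle\approx\int f\D k+\sum_hf(h)k'(h).
\end{equation}
We say that $f$ {\it matches} if $f(h)\approx f(\hb)$ and
$f'(h)\approx-f'(\hb)$ for all $h$.

For $\kappa\in\R^H$, let $u_\kappa=\sum_{h\text{ at }v}\kappa_hG_v(\cdot,p_h)$
on $X_v$. Then
$$
\D u_\kappa=-(\del\kappa)_v\mu_v,\quad u_\kappa(h)=(R\kappa)_h,\quad
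u_\kappa'(h)=\kappa_h,\quad\int_{X_v}u_\kappa\mu_v=0.
$$
In particular, $\langle du_\kappa,du_{\kappa'}\rangle\approx R(\kappa,\kappa')$.

\begin{lemma}\label{gluing}
Suppose that $\sigma$ is a smooth $2$-form of mass zero on $X_t$, and that $f$
is a matching function on $M$ with $\D f\approx\sigma$. Then $\D F=\sigma$ has a
solution on $X_t$ for which $F-f$ is negligible in the Sobolev space $H^1$, and
pointwise on each fixed compact set that avoids the $p_h$. In particular,
$\E(\sigma)\approx\|df\|^2$.
\end{lemma}

\begin{proof}
A negligible change near the circles makes $f$ continuous on $X_t$. By Green's
formula, $\langle d(F-f),dk\rangle$ is then at most a negligible multiple of the
$H^1$ norm of $k$, for all $k$. The surfaces $X_t$ have bounded geometry and
diameter $O(\lmin)$, so the constant in their Poincar\'e inequality grows
polynomially. Normalize $F-f$ to have mean zero and take $k=F-f$. The pointwise
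assertion follows from interior elliptic estimates.
\end{proof}

In particular, a negligible change in $\sigma$ has a negligible effect on its
energy.

\begin{lemma}\label{harmonic}
The harmonic $1$-forms on $X_t$ have an orthonormal basis whose members differ
negligibly on $M$ from the forms $du_i$, $\ast du_i$ and $c_m$.
\end{lemma}

\begin{proof}
There are $2g$ of these forms, and by Stokes' theorem they are orthonormal up to
negligible terms. Let $\alpha$ be one of them. On both sides of the circle of
$e$ it is the same constant combination of $dx_h$ and $\ast dx_h$, plus the
differential of a negligible function. Cutting off this function gives a closed
form $\alpha'\approx\alpha$ on $X_t$. The same argument applied to $\ast\alpha$
gives a coclosed form $\alpha''\approx\alpha$. The exact part $df$ of $\alpha'$
is orthogonal to $\alpha''$, so $\|df\|\le\|\alpha'-\alpha''\|$. As $\D f$ is
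also negligible, elliptic estimates show that $df$ is. Now orthonormalize the
harmonic forms $\alpha'-df$.
\end{proof}

\begin{lemma}\label{energy}
Suppose that $\sigma\approx\D f-a_v\mu_v$ on each $M_v$. Put
$\ep_e=-f'(h)-f'(\hb)$ and $y_h=-2f(h)$, and assume that
$\sum\ep_e=\sum a_v$. Then
$$
\E(\sigma)\approx\|df\|^2-2\sum_va_v\int f\mu_v+\N(\ep,a,y).
$$
\end{lemma}

\begin{proof}
Let $\kappa$ realize the minimum $\N(\ep,a,y)$. The constraints say that
$f+u_\kappa$ has Laplacian $\approx\sigma$ and that its normal derivatives
match. Minimality says that its vector of boundary values $R\kappa-y/2$ is
perpendicular to all cycles. So its jumps form a coboundary on $\G$, and we can
remove them by adding a constant on each $M_v$. Apply Lemma~\ref{gluing}, and
expand $\|df+du_\kappa\|^2$ by \eqref{green}.
\end{proof}

Suppose that $\sigma$ has mass zero on each $X_v$ and is $O(1/|z_h|)$ with
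respect to a smooth area form near $p_h$. Let $\E_0(\sigma)$ be the sum of its
energies on the closed surfaces $X_v$. Apply the lemma with $a=0$ and
$f=\int G_v(\cdot,y)\sigma(y)$. Since
$\N(0,0,y)=-\frac14\sum_i(y\cdot\gamma^i)^2$, we get
\begin{equation}\label{local}
\E(\sigma)\approx\E_0(\sigma)-\sum_i\Big(\int u_i\sigma\Big)^2.
\end{equation}

\section{The Asymptotics of $\varphi$}\label{sec_phi}

Choose a smooth probability measure $\mu'$ on $X_t$ that is $\approx\mu_o$ on
$M_o$ and vanishes elsewhere. By Lemma~\ref{harmonic},
\begin{equation}\label{canonical}
g\mu\approx-\tfrac12\D U+g_v\mu_v\quad\text{on }M_v.
\end{equation}
Lemma~\ref{energy}, applied with $f=-U/2$, therefore gives
\begin{equation}\label{trace}
g^2\E(\mu-\mu')\approx\Theta+g\Ubar_o+\Lambda_1.
\end{equation}

\begin{proposition}\label{weak_phi}
Formula \eqref{phi} holds up to a negligible error.
\end{proposition}

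\begin{proof}
We use the basis of Lemma~\ref{harmonic}. Since $\ast$ is an isometry and
$[\ast\alpha,\ast\alpha']=[\alpha,\alpha']$, the sum in \eqref{phi_mu} is
$\approx2\Sigma_1+2\Sigma_2+4\Sigma_3+\Sigma_4$, where
\begin{align*}
\Sigma_1&=\sum_{i,j}\E([du_i,\ast du_j]-\delta_{ij}\mu'),&
\Sigma_2&=\sum_{i,j}\E([du_i,du_j]),\\
\Sigma_3&=\sum_{i,m}\E([du_i,c_m]),&
\Sigma_4&=\sum_{m,n}\E([c_m,c_n]-(c_m\cdot c_n)\mu').
\end{align*}
Note that, by Stokes' theorem, the integrals in $\rho_2$ and $\rho_3$ are
alternating in $i,j$ and in $i,j,k$, respectively.

Since $[du_i,\ast du_j]=\D(-u_iu_j/2)$, Lemma~\ref{energy} gives
$$
\Sigma_1\approx\Ubar_o+\sum_{i,j}\Big(\tfrac14\|d(u_iu_j)\|^2
+\N(\ep^{ij},\delta_{ij}\one_o,y^{ij})\Big).
$$

Next, put $\xi_{ij}=\frac12(u_idu_j-u_jdu_i)$. This form is coclosed, and
$d\xi_{ij}=2\pi[du_i,du_j]$. Near $p_h$ it is $A^{ij}_hdx_h$ plus an
exponentially decaying term. As $\del A^{ij}=0$, the form
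$\eta=\xi_{ij}-du_{A^{ij}}$ is square integrable and coclosed on the closed
surfaces $X_v$. Its Hodge decomposition gives
$$
\|\eta\|^2\approx\E_0([du_i,du_j])+\sum_m\Big(\int u_i[du_j,\ast c_m]\Big)^2.
$$
By Stokes' theorem $\langle\eta,du_{A^{ij}}\rangle\approx0$, so that
$\|\eta\|^2\approx\|\xi_{ij}\|^2-R(A^{ij},A^{ij})$. With \eqref{local} we obtain
$$
\Sigma_2\approx\sum_{i,j}\Big(\|\xi_{ij}\|^2-R(A^{ij},A^{ij})\Big)
-2\rho_2-6\rho_3.
$$
The norms in $\Sigma_1$ and $\Sigma_2$ add up, by the parallelogram law and
\eqref{green}, to
$$
\sum_{i,j}\|u_idu_j\|^2=-\tfrac12\int U\D U
\approx\sum_h|w_h|^2\,w_h\cdot\gamma_h-\tfrac12\|dU\|^2.
$$

For $\Sigma_3$, take the Hodge decomposition of $u_ic_m$ on $\coprod X_v$. Its
coexact and exact parts have squared norms $\E_0([du_i,c_m])$ and
$\E_0([du_i,\ast c_m])$, and the coefficients of its harmonic part are
$\int u_i[c_m,\ast c_n]$. The $\ast c_m$ also form an orthonormal basis. Summing
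over $i$ and $m$, and using \eqref{local}, gives
$$
2\Sigma_3\approx2\sum_vg_v\Ubar_v-2\rho_1-4\rho_2.
$$

In $\Sigma_4$ only pairs supported on the same $X_v$ contribute. Write
$\mu'=\mu_v+(\mu'-\mu_v)$. The cross terms cancel, as they do in
\eqref{phi_mu}, and $\E(\mu_v-\mu')\approx r_v$ by Lemma~\ref{energy}. So
\eqref{local} gives
$$
\Sigma_4\approx\sum_v\big(\varphi(X_v)+2g_vr_v\big)-2\rho_1.
$$

Altogether, the sum in \eqref{phi_mu} is
$\approx\sum_v\varphi(X_v)+2\Lambda_0-4\Theta+2\Ubar_o-6\rho$. Subtract $2/g$
times \eqref{trace}.
\end{proof}

\section{The Asymptotics of $\delta$}\label{sec_delta}

We treat the cylindrical metric first. Let $\metric_\capped$ be the metric on
$X_v$ that equals $\metric_0$ outside the disks $|z_h|<1$ and is given by
$|dz_h|_\capped=e^{-\chi}$ inside them. Here $\chi$ is a fixed smooth radial
function, equal to $x_h$ near the unit circle. We write $C_\G$ for any constant
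of the form $k_1|E|+k_2(|V|-1)$ with universal $k_1,k_2$.

\begin{proposition}\label{cylinder}
Uniformly in the data, and with no assumption on the ratios of the $\ell_e$,
$$
\delta(X_t,\metric_0)=\sum_v\delta(X_v,\metric_\capped)+\sum_e\ell_e-6\log D
+C_\G+O(\max_e|t_e|).
$$
\end{proposition}

\begin{proof}
We use the gluing formula of Burghelea, Friedlander and Kappeler
\cite[Thm.~B$^*$]{bfk}. If a closed connected surface is cut along $n$ circles
with flat collars of circumference $2\pi$, it states that
$$
{\det}'\D/\Area=C^n\,{\det}\D_{\mathrm{Dir}}\cdot{\det}'Q/(2\pi n).
$$
Here $\D_{\mathrm{Dir}}$ is the Dirichlet Laplacian of the cut surface, $Q$ is
the sum of the Dirichlet-to-Neumann operators of the two sides of the circles,
and $C$ is universal.

Cut $X_t$ and all the $X_v$ along the circles $|z_h|=1$. The Dirichlet
determinants of the outer regions cancel when we compare them, and each cap
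contributes a constant. The cylinder of length $\ell$ has Dirichlet determinant
$(\ell/\pi)e^{-\ell/6}\prod_{k\ge1}(1-e^{-2k\ell})^2$, as follows by reflection
from the formula for a flat torus. The difference
$\mathsf c_g-\sum\mathsf c_{g_v}$ has the form $C_\G$. It therefore suffices to
prove that the operators $Q_t$ of $X_t$ and $Q_v$ of $X_v$ satisfy
\begin{equation}\label{ratio}
\frac{\det'Q_t}{|H|}=\frac{D}{\prod\ell_e}\,
\prod_v\frac{\det'Q_v}{\operatorname{val}(v)}\,\big(1+O(\max|t_e|)\big).
\end{equation}

Put $Q=\bigoplus Q_v$, and let $\Pi$ be the projection to the non-constant
Fourier modes. A cap acts on the $k$th mode as $|k|$. Separating variables on
the cylinders gives $Q_t=Q+B^*\ell^{-1}B+K$. Here $(Bf)_e$ is the difference of
the means of $f$ on the two circles of $e$, and $K=\Pi K\Pi$ is a smoothing
operator of trace norm $O(\max|t_e|)$. Since $Q\ge\Pi$, dropping $K$ multiplies
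the determinant by a Fredholm determinant that is $1+O(\max|t_e|)$. For
$\eta>0$,
$$
\frac{\det(Q+\eta+B^*\ell^{-1}B)}{\det(Q+\eta)}
=\frac{\det(\ell+B(Q+\eta)^{-1}B^*)}{\prod\ell_e}.
$$
Identify $\R^E$ with the flows $\kappa$. The quadratic form in the numerator on
the right is $\eta^{-1}\sum_v(\del\kappa)_v^2/\operatorname{val}(v)+O(1)$. On a
cycle $\gamma$ it tends to $R(\gamma,\gamma)$. Indeed, $Q^{-1}B^*\gamma$ is the
restriction of $u_\gamma$ to the circles, modulo the kernel of $Q$, because
$u_\gamma-\gamma_hx_h$ is harmonic in the cap of $h$; and its means on the
circles are $R''\gamma$. Finally, $\del$ identifies $\Z^E/H_1(\G,\Z)$ with the
lattice of vectors in $\Z^V$ with sum zero. On this lattice the form
$\sum a_v^2/\operatorname{val}(v)$ has determinant
$|H|/\prod\operatorname{val}(v)$. Letting $\eta\to0$ gives \eqref{ratio}.
\end{proof}

For a function $f$ on $M$, define
$$
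I(f)=\|df\|^2-2\sum_v\int_{M_v}f\theta_v-2\sum_hf(h)+2\tr R.
$$
Write $\metric_0=e^{-f_0}\metric_v$ on $M_v$. On the disk $|z_h|\le1$ we have
$f_0=k+x_h$, where $k=\log|dz_h|_v$ is smooth and $\D k=\theta_v$. So
$f_0(h)=R_{hh}$ and $f_0'(h)=1$. The corresponding function for
$\metric_\capped$ is $k+\chi$. Evaluate $\|df\|^2-2\int f\theta_v$ for $k+x_h$
on the half neck, and for $k+\chi$ on the disk. The cross terms vanish by
Green's formula, up to a negligible term, so the two results differ by
$\ell_e/2-\|d\chi\|^2$. Hence Proposition~\ref{cylinder} and \eqref{polyakov}
give
\begin{equation}\label{liouville0}
\delta(X_t,\metric_0)\approx\sum_v\delta(X_v)+I(f_0)-6\log D+C_\G.
\end{equation}
Since $\theta_0=\theta_v-\D f_0$, formula \eqref{green} also gives, for any $f$,
\begin{equation}\label{liouville}
I(f)-I(f_0)\approx\|d(f-f_0)\|^2-2\int(f-f_0)\theta_0.
\end{equation}

\begin{lemma}\label{primed}
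Let $\mu'$ be as in Section~\ref{sec_phi}, and write $\metric'=e^{-F}\metric_0$.
Put $f=U+2u_J-r_v$ on $M_v$. Then $F-(f-f_0)$ is negligible in $H^1$.
\end{lemma}

\begin{proof}
By \eqref{canonical} and the equation $(\del J)_v=1-\delta_{vo}$, we have
$\D(f-f_0)\approx\theta_0-2g\mu+2\mu'=\D F$. By Lemma~\ref{matching}, $f-f_0$
matches. Lemma~\ref{gluing} now proves the assertion up to an additive constant.

To find the constant, fix $x\in X_o$ away from the $p_h$. Consider
$G_o(\cdot,x)-\sum_iu_i(x)u_i$, where the first term is extended by zero to the
other components. Its Laplacian is $\approx\delta_x-\mu'$, its normal
derivatives match, and its boundary values are perpendicular to the cycles.
After adding constants on the $M_v$ with $v\neq o$, it matches. Its integral
against $\mu'$ is negligible. By Lemma~\ref{gluing}, applied after subtracting
the common singularity at $x$, it differs negligibly from $G'(\cdot,x)$ near
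$x$. Thus $\log|dz|'(x)\approx\log|dz|_o(x)-U(x)$. As $f=U$ on $M_o$, the
constant is negligible.
\end{proof}

\begin{proposition}\label{weak_delta}
Formula \eqref{delta} holds up to a negligible error.
\end{proposition}

\begin{proof}
By \eqref{polyakov}, \eqref{liouville0}, \eqref{liouville} and
Lemma~\ref{primed},
$$
\delta(X_t,\metric')\approx\sum_v\delta(X_v)+I(f)-6\log D+C_\G.
$$
The terms of $I(f)$ are
\begin{align*}
\|df\|^2&\approx\|dU\|^2+4\sum_hJ_h|w_h|^2-4\sum_{v\ne o}\Ubar_v+4R(J,J),\\
-2\sum_v\int f\theta_v&\approx-\sum_v(4g_v-4)(\Ubar_v-r_v),\\
-2\sum_hf(h)&=-2\sum_h|w_h|^2-4R(J,\one)+2\sum_v\operatorname{val}(v)r_v.
\end{align*}
So $I(f)\approx4\Theta+4\Ubar_o+\Lambda_2$. Now \eqref{delta_mu} and
\eqref{trace} give \eqref{delta}, with $C_\G=k_1|E|+k_2(|V|-1)$ in place of
$-2b\log2\pi$.

We determine the constants from Example~\ref{one_node}. For a separating node
and for a non-separating node, our formula becomes, respectively,
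\begin{align*}
\delta(X_t)&=\delta(X_o)+\delta(X_v)+\frac{4q(g-q)}g\tr R+k_1+k_2+o(1),\\
\delta(X_t)&=\delta(X_o)+\frac{4g-1}{3g}\tr R+\frac{4g-10}{3g}R_{h\hb}
-6\log\ell+k_1+o(1).
\end{align*}
When the components have positive genus, Wentworth \cite{wentworth} proved these
formulas with constant terms $0$ and $-2\log2\pi$. (See also
\cite[\S1]{dj:kz}, where $\tr R$ is written $-\log|\tau|$.) So
$k_1=-k_2=-2\log2\pi$, and $C_\G=-2b\log2\pi$. Finally, take $q=0$ and a linear
coordinate on $X_v=\P^1$. Then $X_t\cong X_o$, so the first formula shows that
the constant provisionally denoted $\delta(\P^1)$ is zero.
\end{proof}

\section{Uniformity of the Error Term}\label{uniform}

The estimates so far allow errors such as $|t_e|\ell_{e'}$, which need not be
small when the $\ell_e$ are not comparable. We now show that no such terms
occur.

Let the data $(X_v,p_h,z_h)$ depend holomorphically on a parameter $s$ in a
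small closed ball, and let $\pi$ be the plumbed family over the $(s,t)$-space.
Denote by $\A$ the ring of polynomials $\sum_ka_k\ell^k$ whose coefficients are
power series in $t$ and $\bar t$. We require these series to depend continuously
on $s$ and to converge on some polydisk, uniformly in $s$. The coefficients
$a_k$ are determined by the function $\sum a_k\ell^k$. To see this, treat $t$
and $\bar t$ as independent variables and continue analytically around $t_e=0$,
which translates $\ell_e$. For $W\in\A$, let $W^\circ$ be the polynomial in
$\ell$ obtained by putting $t=0$ in the coefficients.

For $S\subset E$, let $b(S)$ be the rank of the restriction
$H_1(\G,\R)\to\R^S$, and put $|k|_S=\sum_{e\in S}k_e$. Say that the monomial
$\ell^k$ has {\it class} $n$ if $|k|_S\le n\,b(S)$ for all $S$.

\begin{lemma}\label{greedy}
If $\ell^k$ has class $n$ and all $\ell_e\ge1$, then $\ell^k\le\Psi^n$. If,
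moreover, $|k|_E<nb$, then $\ell^k\le\Psi^n/\lmin$.
\end{lemma}

\begin{proof}
This is the greedy algorithm. Order the edges so that
$\ell_1\ge\dots\ge\ell_r$, and put $\ell_{r+1}=1$ and $S_i=\{1,\dots,i\}$. Then
$$
\ell^k=\prod_i(\ell_i/\ell_{i+1})^{|k|_{S_i}}
\le\prod_i(\ell_i/\ell_{i+1})^{nb(S_i)}
=\prod_{b(S_i)>b(S_{i-1})}\ell_i^n.
$$
The edges in the last product form the complement of a spanning tree. The factor
$i=r$ gives the second assertion.
\end{proof}

Choose a frame $\omega_1,\dots,\omega_g$ of the direct image of the relative
dualizing sheaf. We may assume that the periods of $\omega_1,\dots,\omega_b$
around the necks are a fixed integral basis of the cycles, and that those of the
other $\omega_j$ vanish. Let $Y$ be the determinant of the Gram matrix of this
frame. Expanding in Laurent series on the necks, we see that the Gram matrix is
real analytic in $t$, apart from one term for each edge. That term is a constant
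times $\ell_e$ times the rank one matrix formed from the periods around $e$. So
$Y\in\A$, and all its monomials have class $1$. At $t=0$ the first $b$ forms are
multiples of forms $\del u_\gamma$, plus forms holomorphic on the $X_v$, and the
two kinds are orthogonal. Hence $Y^\circ=c(s)D$, with $c(s)$ positive and
continuous. The part of $D$ of degree $b$ is $\Psi$, so Lemma~\ref{greedy} gives
\begin{equation}\label{gram}
Y=c(s)D\,\big(1+O(\max|t_e|)\big),\qquad D=\Psi\,\big(1+O(1/\lmin)\big).
\end{equation}

\begin{proposition}\label{structure}
The functions $\varphi(X_t)$ and $\delta(X_t)-\delta(X_t,\metric_0)$ belong to
$\A[1/Y]$.
\end{proposition}

\begin{proof}
Call a family of $(1,0)$-forms on the $X_t$ {\it tame} if it is a polynomial in
$\ell$ whose coefficients have the following shape.
\begin{enumerate}
\item On the region where all $|z_h|\ge1/2$, they are convergent power series in
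$t,\bar t$ with bounded forms as coefficients.
\item On each remaining neck, they are $dz_h/z_h$ times a polynomial in $x_h$.
The coefficients of this polynomial are power series in $z_h,z_\hb,t$ and their
conjugates, convergent for $|z_h|,|z_\hb|\le2/3$.
\end{enumerate}
The $\omega_j$ are tame. The inner product of two tame forms lies in $\A$.
Indeed, the integral of
$x_h^kz_h^{p}\bar z_h^{p'}z_\hb^{q}\bar z_\hb^{q'}$ over a neck vanishes unless
$p-q=p'-q'$. In that case it is a combination of $t_e^p\bar t_e^{p'}$ and
$t_e^q\bar t_e^{q'}$ whose coefficients are polynomials in $\ell_e$ of degree at
most $k+1$, and the resulting series converges for small $t$.

We now take $\mu'$ to be a smooth probability measure supported in one of the
annuli $3/4<|z_h|<7/8$. Let $\sigma$ be either $\omega_j\wedge\bar\omega_k$, or
a smooth form that is independent of $t$ and supported where all $|z_h|\ge1$. We
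claim that there is a tame $\xi$ with $d\xi=\sigma-(\int\sigma)\mu'$.

In the first case, on a neck $\omega_k=r\,dz_h/z_h+dA$, where $A$ is the sum of
a holomorphic function of $z_h$ and one of $z_\hb$. The form
$-(\bar r\log|z_h|^2+\bar A)\,\omega_j$ is a primitive of $\sigma$ there. Cut it
off in the annuli $1<|z_h|<2$ and subtract its differential from $\sigma$. In
both cases we are thus reduced to a form $\sigma'$ that is supported where all
$|z_h|\ge1$, polynomial in $\ell$ and real analytic in $t$.

Take $y$ in that region and $y'$ in the support of $\mu'$. The dualizing sheaf
twisted by $y+y'$ has no $H^1$ on any fiber of $\pi$. So, locally in $(y,y')$,
there are differentials $\omega_{y,y'}$ of the third kind, with residues $\pm1$
at $y$ and $y'$, that depend holomorphically on all parameters, including at
$t=0$. Patch them by a partition of unity in $(y,y')$. Then a constant multiple
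of $\iint\omega_{y,y'}\,\sigma'(y)\mu'(y')$ is a tame primitive of
$\sigma'-(\int\sigma')\mu'$. This proves the claim.

If $\xi$ has type $(1,0)$ and $d\xi=2\pi\D f$, then $\xi-2i\del f$ is
holomorphic. So $2i\del f$ is the projection of $\xi$ orthogonal to the
$\omega_j$. It follows that the energy pairing of any two of the forms
$\sigma-(\int\sigma)\mu'$ lies in $Y^{-1}\A$. By \eqref{phi_mu}, both $\varphi$
and $\E(\mu-\mu')$ lie in $\A[1/Y]$.

Write $\metric'=e^{-F}\metric_0$. In view of \eqref{polyakov} and
\eqref{delta_mu}, it remains to treat $\|dF\|^2$ and $\int F\theta_0$. The first
is the energy of $\theta_0-2g\mu+2\mu'$. For the second, take $x$ in the support
of $\theta_0$, and let $\sigma_x$ be a radial bump form of mass one in a small
coordinate disk about $x$. On this disk $G'(y,y')+\log|z(y)-z(y')|$ is harmonic
in each variable. So $\log|dz|'(x)$ differs from $\E(\sigma_x-\mu')$ by a term
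independent of $t$. Therefore $F(x)\in Y^{-1}\A$, uniformly in $x$, and we can
integrate against $\theta_0$.
\end{proof}

For non-empty $S\subset E$, an {\it $S$-ray} is a path on which $s$ and the
$t_e$ with $e\notin S$ are fixed, while $t_e=\exp(-T\lambda_e)$ for $e\in S$.
Here $\lambda_e>0$ and $T\to\infty$. On an $S$-ray, $Y$ and $\Psi$ have exact
order $T^{b(S)}$.

\begin{lemma}\label{degree}
If $W=\sum a_k\ell^k\in\A$ is $O(T^d)$ on every $S$-ray, then $a_k$ vanishes on
$\{t_e=0,\ e\in S\}$ whenever $|k|_S>d$.
\end{lemma}

\begin{proof}
Putting $t_e=0$ for $e\in S$ in the coefficients changes $W$ by an exponentially
small amount on each $S$-ray. The result is a polynomial in $(\ell_e)_{e\in S}$,
which must have degree at most $d$ for all values of the other $t_e$. Now use
the uniqueness of the coefficients in those other variables.
\end{proof}

\begin{proposition}\label{bootstrap}
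Let $\Phi=P/Y^n$ with $P\in\A$, and put $\Phi^\circ=P^\circ/(Y^\circ)^n$.
Suppose that, for each non-empty $S$, there is a rational function $\Phi_S$ of
$(\ell_e)_{e\in S}$ alone, homogeneous of degree one and with denominator
non-zero on the positive orthant, such that $\Phi-\Phi_S$ is bounded on each
$S$-ray. Then, uniformly in $s$ and for some $N$,
$$
\Phi=\Phi^\circ+O\Big(\sum_e|t_e|\ell_e^N\Big),\qquad
\Phi^\circ=\Phi_E+\Phi_0+O(1/\lmin),
$$
where $\Phi_0$ is bounded, rational and homogeneous of degree zero in $\ell$.
\end{proposition}

\begin{proof}
Write $\Phi_S=p/q$ with $p,q$ homogeneous, and put $d=\deg q+nb(S)$. Then
$W_S=qP-pY^n$ is $O(T^d)$ on $S$-rays. By Lemma~\ref{degree}, $W_S^\circ$ has
degree at most $d$ in $(\ell_e)_{e\in S}$. So $\Phi^\circ-\Phi_S$ is bounded on
each $S$-ray, and hence so is $\Phi-\Phi^\circ$.

Thus $W=P(Y^\circ)^n-P^\circ Y^n$ is $O(T^{2nb(S)})$ on $S$-rays. Consider a
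term of $W$, that is, a monomial in $t,\bar t$ times $\ell^k$. Let $E'$ be the
set of $e$ for which $t_e$ or $\bar t_e$ occurs in it. This set is non-empty
because $W^\circ=0$. Lemma~\ref{degree} gives $|k|_S\le2nb(S)$ for all $S$
disjoint from $E'$. So $\prod_{e\notin E'}\ell_e^{k_e}$ has class $2n$, and is at
most $\Psi^{2n}$. Grouping the terms according to $k$ and $E'$, we find that
$$
W=O\Big(\Psi^{2n}\sum_{E'\ne\emptyset}\ \prod_{e\in E'}|t_e|\ell_e^N\Big).
$$
The first assertion follows from \eqref{gram}.

The case $S=E$ shows that $P^\circ$ has degree at most $nb+1$, and that
$\Phi_E=P_1/(c(s)\Psi)^n$, where $P_1$ is the part of $P^\circ$ of degree
$nb+1$. For any $S$, the polynomial $qP_1-p\,(c(s)\Psi)^n$ is a homogeneous
component of $W_S^\circ$. So it too has degree at most $d$ in
$(\ell_e)_{e\in S}$. Hence $\Phi_E-\Phi_S$ is bounded on each $S$-ray, and so is
$\Phi^\circ-\Phi_E$. This means that all monomials of the polynomial
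$(Y^\circ\Psi)^n(\Phi^\circ-\Phi_E)$ have class $2n$. Let $\Phi_0$ be its part
of degree $2nb$ divided by $(c(s)\Psi^2)^n$, and apply Lemma~\ref{greedy} and
\eqref{gram}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{asym} and \ref{main}]
Let $\Phi$ be either function of Proposition~\ref{structure}. An $S$-ray is a
plumbing of the nodal curve obtained from $X_0$ by opening the nodes outside
$S$, and on it the $\ell_e$ with $e\in S$ are comparable. Apply
Propositions~\ref{weak_phi}, \ref{cylinder} and \ref{weak_delta} to that curve.
They show that $\Phi$ is, up to a bounded term, a homogeneous rational function
of these $\ell_e$. This function depends only on the dual graph of that curve
and the genera of its vertices. So Proposition~\ref{bootstrap} applies.

For $S=E$, the same three propositions give an explicit rational function of
$\ell$ that differs negligibly from $\Phi^\circ$ on every ray. It must equal
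$\Phi^\circ$. The first assertion of Proposition~\ref{bootstrap}, together with
Proposition~\ref{cylinder}, now gives Theorem~\ref{main}, and hence
Theorem~\ref{asym}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{constant}]
The second assertion of Proposition~\ref{bootstrap} shows that
$\Lambda(R)-4(g-1)\rho$ equals the sum of its parts of degrees one and zero, up
to $O(1/\lmin)$, and that the latter part is bounded. By Taylor's formula along
a ray, these parts are $\Lambda(R')$ and $d\Lambda_{R'}(R'')$. Comparing with
\cite[Thm.~C]{djs} on the rays with integral $\lambda_e$ gives
$\Lambda(R')=(8g+4)\lambda(\G)$. Finally, use \eqref{gram}.
\end{proof}

\begin{remark}\label{sharp}
The error in Theorem~\ref{asym} cannot be replaced by $o(\max|t_e|)$. Take one
separating node, with coordinates $z$ and $z'$. Replacing $z$ by $z/(1-az)$ does
not change the main term. It turns the plumbing into $z(z'+at)=t$, which is also
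the plumbing of the curve whose node has been moved to $z'=-at$. In this second
description the main term changes by
$4q(g-q)\big(\log|dz'|_v(-at)-\log|dz'|_v(0)\big)$. For suitable $z'$ and $a$,
this has exact order $|t|$ as $t\to0$ through positive reals.
\end{remark}

\section{Extending the Metric}

In this section we prove Theorem~\ref{metric}. Let $s$ run over the local moduli
of the pointed normalization of $X_0$, so that $(s,t)$ are orbifold coordinates
on $\Mbar_g$. Put $m_e=g$ if $e$ is non-separating, and $m_e=4q(g-q)$ if it
separates $X_0$ into curves of genera $q$ and $g-q$. By \cite[Thm.~3]{hr}, the
line bundle $\Bbar$ is $\L^{\otimes(8g+4)}$ twisted by the divisor
$-\sum m_e\{t_e=0\}$. So the logarithm of the length of a local frame of $\Bbar$
is, up to a constant,
$$
\phi=\beta_g+(4g+2)\log Y-\sum_em_e\ell_e.
$$
By Corollary~\ref{constant} and \eqref{gram},
\begin{equation}\label{potential}
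\phi=\Big((8g+4)\lambda(\G)-\sum_em_e\ell_e\Big)+\phi_0(s,\ell)+O(1/\lmin),
\end{equation}
where $\phi_0$ is bounded, continuous in $s$, and homogeneous of degree zero in
$\ell$.

The expression in parentheses is the slope of $\G$. De Jong and Shokrieh
\cite[Thms.~A and B]{djs} proved that it vanishes identically if and only if
$X_0$ is one of the curves listed in Theorem~\ref{metric}(1). For all other
curves $\phi$ is unbounded.

Suppose that the slope vanishes. The curvature of $\B$ is semipositive
\cite{hain,bp}, so $-\phi$ is plurisubharmonic where all $t_e\neq0$. The average
of $\phi$ over the arguments of the $t_e$ is therefore concave in $\ell$.
Replace $\ell$ by $T\ell$ and let $T\to\infty$. By \eqref{potential},
$\phi_0(s,\cdot)$ is concave on the positive orthant. Being bounded, it is
non-decreasing in each $\ell_e$. Being homogeneous of degree zero, it is then
constant. So $\phi$ has a limit at $[X_0]$. The listed curves form an open set,
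and $\phi$ has a limit at each of its points. Hence $\phi$ extends continuously
over this set, which proves (1).

The metric is smooth at curves of compact type \cite[Thm.~3]{hr}. For the
converse it suffices to show that H\"older continuity fails on a dense subset of
$\D_0$. Let $X_0$ have one non-separating node, and normalization $(X,p,p')$.
Then $\rho_2=\rho_3=0$, and Theorem~\ref{asym}, Example~\ref{one_node} and
\eqref{gram} give
$$
\phi(s,t)=\phi(s,0)-\frac{4(g-1)}{\ell+O(1)}\sum_{m<n}
\big(f_{mn}(p)-f_{mn}(p')\big)^2+O(|t|\ell^N).
$$
Here $f_{mn}$ solves $\D f_{mn}=[c_m,c_n]-(c_m\cdot c_n)\mu$ on $X$. Since $X$
has genus $g-1\ge2$, we have $\sum\|df_{mn}\|^2=\varphi(X)>0$. So the real
analytic functions $f_{mn}$ are not all constant, and the sum is positive for a
dense set of pairs $(p,p')$. For those pairs $\phi(s,t)-\phi(s,0)$ has exact
order $1/\log(1/|t|)$. This proves (2), and also shows that the error term in
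Corollary~\ref{constant} is best possible when $g\ge3$. \qed

\end{document}
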